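\documentclass[preprint,nofootinbib,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\GeV}{{\rm GeV}}
\newcommand{\TeV}{{\rm TeV}}
\newcommand{\eV}{{\rm eV}}
\newcommand{\Hub}{\mathcal{H}}
\newcommand{\Neff}{\Delta N_{\rm eff}}

\begin{document}

\title{Dirac Leptogenesis with Composite Neutrinos at the Weak Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Massless baryons of a hidden chiral gauge theory can serve as right-handed
neutrinos. Grossman and Tsai proposed a UV completion of this idea with Dirac
leptogenesis at $10\,\TeV$. We show that an exact flavor symmetry keeps the
neutrinos of that completion massless, and that its thermal history conflicts
with the present bound on dark radiation. We then construct a renormalizable
completion that avoids both problems and lowers the mass scale by a factor of
twenty. Higgs annihilation creates a CP asymmetry in a cold preon sector, and
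a slow decay passes it to the leptons without bringing the two sectors into
equilibrium. In an explicit example the heaviest new particle has a mass of
$500\,\GeV$, no masses are degenerate, and $B-L$ is exact. The example
accommodates the neutrino masses, the mixing angles and the baryon asymmetry,
with $\Neff\lesssim2\times10^{-3}$.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The Standard Model (SM) explains neither the masses of the neutrinos nor the
baryon asymmetry of the universe. If neutrinos are Majorana particles, the
see-saw mechanism and leptogenesis (LG) can account for
both~\cite{FY}. If they are Dirac particles, LG is still possible. Equal and
opposite lepton numbers are stored in the SM and in the right-handed (RH)
neutrinos, and sphalerons act only on the first~\cite{Dick}.

Dirac masses are suppressed if the RH neutrinos are massless bound states of
new fermions, called preons~\cite{AG}. Grossman and Tsai (GT) wrote down a
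renormalizable model of this kind and argued that it gives Dirac LG with
non-degenerate messengers as light as $10\,\TeV$~\cite{GT}. Composite
neutrinos have since been studied in connection with $B-L$, dark matter and
collider signals~\cite{GR,RT,Chacko,CGL}. We know of no later work that lowers
their LG scale.

A low scale is hard to reach even with elementary neutrinos. The interaction
that supplies the CP asymmetry also erases it, and thermal baryogenesis from
decays generically needs masses above about $10^5\,\GeV$~\cite{Racker}. The
$B-L$ conserving model of Ref.~\cite{GRR} reaches the TeV scale with a mass
degeneracy of $10^{-5}$. Ref.~\cite{MB} avoids a degeneracy but breaks $B-L$.
Its examples lie at tens of TeV, and it notes that a scale of one TeV is
possible. Ref.~\cite{HHT} finds large efficiencies for Dirac LG, with the CP
asymmetry treated as an input. Ref.~\cite{Blazek} obtains Dirac LG from
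scattering, at temperatures above $3\times10^{13}\,\GeV$.

In this article we construct a model of composite Dirac neutrinos with
successful LG in which no new mass exceeds $500\,\GeV$. It uses no resonance,
no violation of $B-L$ and no initial population of hidden particles. The preon
sector stays much colder than the SM, so washout in it stops while the
sphalerons are still active. The asymmetry is created in this cold sector. It
reaches the SM through a decay whose inverse needs a hidden particle, and which
therefore carries almost no heat back.

Several ingredients come from earlier work. The use of two temperatures is the
idea of asymmetric freeze-in~\cite{HMW,Hook,Unwin}. Asymmetries from $2\to2$
reactions were studied in Ref.~\cite{Baldes}, and were combined with
ultraviolet freeze-in and a hidden bath in Ref.~\cite{Asadi}. Suppressing
washout with a heavy final state goes back to Refs.~\cite{CRS,Racker}, and
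hidden sector phases were used to lower the LG scale in Ref.~\cite{LR}. What
we add is the completion, the source built from two scalar quartics, and the
one-way transfer. Mechanisms based on flavor coherence can work with lighter
elementary singlets~\cite{ARS,ST,LP}, so we claim no record for LG in general.

Section II reviews composite neutrinos and derives two constraints on their UV
completions. Section III presents the model, section IV computes the asymmetry,
and section V concludes. The appendices contain the matching, the energy
transfer between the sectors and the subleading washout rates.

\section{CONSTRAINTS ON COMPOSITE DIRAC NEUTRINOS}

All fermions are written as left-handed Weyl fields. The preon theory is an
SU(6) gauge theory with one antisymmetric tensor $A^{ab}$ and two
antifundamentals $\psi_{fa}$, $f=1,2$. Its anomaly-free global symmetry is
SU(2)$_\psi\times$U(1), and we identify the U(1) with lepton number. Define
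\begin{equation}
{\cal O}_{fg}=(A^{ab}\psi_{fa})\,\psi_{gb},
\end{equation}
where the parentheses denote a spinor contraction. As in Refs.~\cite{AG,GT},
we assume that the theory confines with this symmetry unbroken~\cite{DRS}. The
anomalies are then matched by an SU(2)$_\psi$ triplet of massless
baryons,\footnote{This phase has not been established from first principles.
See Ref.~\cite{CMT} for a different proposal.}
\begin{equation}\label{B}
\tfrac12({\cal O}_{fg}+{\cal O}_{gf})\to\Lambda^3B_{fg}.
\end{equation}
This equation defines $\Lambda$. The operator $LH{\cal O}_{fg}/M^3$ gives Dirac
masses of order $v\Lambda^3/M^3$, with $v=174\,\GeV$.

The first constraint comes from flavor. The baryons form a triplet, while $L$
and $H$ are singlets. Hence the neutrinos are massless to all orders unless the
completion breaks SU(2)$_\psi$. In the GT model the only non-gauge coupling of
$\psi$ is $Y^A_{fg}\psi_f\Phi^\dagger\psi_g$, where $\Phi$ is an antisymmetric
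tensor. Fermi statistics forces $Y^A_{fg}\propto\epsilon_{fg}$, so SU(2)$_\psi$
is exact, as GT themselves note. It follows that their Dirac masses vanish.

This can also be seen from the Fierz identity
\begin{equation}
A^{ab}(\psi_{fa}\psi_{gb})={\cal O}_{gf}-{\cal O}_{fg}.
\end{equation}
The exchange of $\Phi$ generates the left-hand side. It is a flavor singlet and
cannot create a massless baryon.

The second constraint comes from entropy. Once the two sectors are decoupled,
all of the hidden entropy $s_h$ ends up in the three baryons, which have $5.25$
effective degrees of freedom. The SM has $10.75$ at neutrino decoupling. If $s$
is the SM entropy density, then
\begin{equation}\label{Neff}
\Neff=3\left(\frac{10.75}{5.25}\,\frac{s_h}{s}\right)^{4/3}
=7.8\left(\frac{s_h}{s}\right)^{4/3}.
\end{equation}
A messenger charged under both gauge groups equalizes the two temperatures when
$T\sim M$. If contact is lost before confinement, the hidden plasma has
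$70+\frac78\times54=117.25$ degrees of freedom against at most $106.75$ in the
SM, and $\Neff\geq8.8$. If contact lasts through confinement, as GT assumed, we
get the known floor for three thermalized RH neutrinos,
$\Neff\geq0.14$~\cite{AH}. The present bound is~\cite{GH}
\begin{equation}\label{Nbound}
\Neff<0.107\qquad(95\%\ {\rm CL}).
\end{equation}

Thus a viable completion must break SU(2)$_\psi$. Unless entropy is released
into the SM later, it must also keep the preons out of equilibrium with the SM.

\section{A UV COMPLETION WITH NEUTRAL MESSENGERS}

\subsection{Particle Content}

The new fields are listed in Table~\ref{fields}. None of them carries an SM
charge. The scalar $\phi$ and the Dirac fermions $(N_k,N_k^c)$, $k=1,2$, are
the messengers that generate neutrino masses. The complex scalars $\chi$ and
$\omega$ generate the CP asymmetry. Together with the preons, these fields form
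the hidden sector. The Dirac fermion $(S,S^c)$ is in equilibrium with the SM,
and we count it as part of the visible sector. We impose $B-L$, which has no
SU(6) anomaly since $4\times\frac13-2\times\frac23=0$.

\begin{table}[t]
\begin{tabular}{c|cc|ccc|cc|cc}\hline
 & $A$ & $\psi_f$ & $\phi$ & $N_k$ & $N_k^c$ & $\chi$ & $\omega$ & $S$ & $S^c$\\ \hline
SU(6) & $15$ & $\bar6$ & $\bar6$ & $1$ & $1$ & $1$ & $1$ & $1$ & $1$\\
spin & $1/2$ & $1/2$ & $0$ & $1/2$ & $1/2$ & $0$ & $0$ & $1/2$ & $1/2$\\
lepton number & $1/3$ & $-2/3$ & $1/3$ & $1$ & $-1$ & $2$ & $2$ & $1$ & $-1$\\ \hline
\end{tabular}
\caption{The new fields: preons, messengers, the scalars that generate the
asymmetry, and the visible singlet.\label{fields}}
\end{table}

\subsection{Interactions}

The couplings within each sector are
\begin{align}
-{\cal L}_{\rm hid}={}&\Big[\kappa_fA\psi_f\phi+\lambda_{fk}\phi^\dagger\psi_fN_k
+M_kN_kN_k^c+\frac h2\,\omega^\dagger N_1N_1
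+\frac\eta4(\omega^\dagger\chi)^2+{\rm h.c.}\Big]\nonumber\\
&+M_\phi^2|\phi|^2+M_\chi^2|\chi|^2+M_\omega^2|\omega|^2
+\lambda_\phi|\chi|^2|\phi|^2+V_4,\\
-{\cal L}_{\rm vis}={}&\,y^S_\alpha L_\alpha HS^c+M_SSS^c+{\rm h.c.}
\end{align}
Here $V_4$ contains the other products of $|\phi|^2$, $|\chi|^2$ and
$|\omega|^2$. We take their coefficients positive and large enough to dominate
the $\eta$ term, so that no new scalar has a vev. Further couplings of $\omega$
to the messengers would mainly change its width, and we omit them. The hidden
sector has a parity $\chi\to-\chi$, which makes $\chi$ stable.

Three small couplings, the portals, join the two sectors:
\begin{equation}\label{portal}
-{\cal L}_{\rm portal}=y_{\alpha k}L_\alpha HN_k^c
+\lambda_p\,\omega^\dagger\chi\,H^\dagger H+g\,\chi^\dagger SN_1+{\rm h.c.}
\end{equation}
The first gives neutrino masses, the second produces $\chi$, and the third lets
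it decay. Their smallness is technically natural, since the sectors decouple
and the parity is restored when they vanish. We set all other portal and
parity-odd couplings to zero. This choice is radiatively stable. A portal of a
form not in eq.~(\ref{portal}) is generated only by a product of two portal
couplings, or of one portal coupling and $y^S$. Parity-odd terms are
proportional to $\lambda_p$ or $g$.

Under rephasings of $\chi$ and $\omega$, the coupling $\eta$ transforms like
$\lambda_p^2$. The phase
\begin{equation}
\delta=\arg(\eta^*\lambda_p^2)
\end{equation}
is therefore physical. It is the only phase needed for LG.

We use one example throughout:
\begin{gather}
(M_\omega,M_\chi,M_2,M_1,M_\phi,M_S)=(500,\,300,\,250,\,150,\,50,\,50)\,\GeV,\nonumber\\
\kappa_1=\lambda_{12}=\lambda_\phi=|\eta|=1,\qquad
\lambda_{21}=0.147,\qquad h=0.05,\qquad y^S_\alpha=10^{-4},\label{bench}\\
y_{\alpha1}=10^{-9}U^*_{\alpha2},\qquad y_{\alpha2}=10^{-9}U^*_{\alpha3},\qquad
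|\lambda_p|=1.5\times10^{-8},\qquad g=2\times10^{-7}.\nonumber
\end{gather}
The other entries of $\kappa$ and $\lambda$ vanish, and $U$ is the measured
lepton mixing matrix. The equality of $M_\phi$ and $M_S$ plays no role.

\subsection{Neutrino Masses and Experimental Bounds}

The couplings $\kappa$ and $\lambda$ break SU(2)$_\psi$, and $\phi$ exchange
generates the triplet part of ${\cal O}_{fg}$. The baryons then mix with $N_k$,
which gives a Dirac see-saw~\cite{RW}. Similar singlet portals appear in models
with vector-like confinement~\cite{Chacko,CGL}. The matching is done in
Appendix~A. For eq.~(\ref{bench}) the mixing matrix is $U$, and
\begin{equation}\label{masses}
m_1=0,\qquad
m_2=\frac{v|y_1|\kappa_1\lambda_{21}\Lambda^3}{\sqrt2\,M_1M_\phi^2},\qquad
m_3=\frac{v|y_2|\kappa_1\lambda_{12}\Lambda^3}{M_2M_\phi^2},
\end{equation}
where $|y_k|^2=\sum_\alpha|y_{\alpha k}|^2$. Taking $\Lambda^3=180\,\GeV^3$, or
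$\Lambda\simeq5.6\,\GeV$, gives $m_2=8.7\times10^{-3}\,\eV$ and
$m_3=0.050\,\eV$, as required for normal ordering.

Only $S$ couples appreciably to the SM. Its mixing with each flavor is
$\theta_\alpha=y^S_\alpha v/M_S$, so $\sum_\alpha\theta_\alpha^2\simeq
4\times10^{-7}$. The limit from $Z$ decays at this mass is a few times
$10^{-5}$~\cite{DELPHI}. The branching ratio of $\mu\to e\gamma$ is at most of
order $(3\alpha/32\pi)\theta_e^2\theta_\mu^2\sim3\times10^{-18}$, far below
present sensitivity.

\section{LEPTOGENESIS}

We assume that reheating populates only the visible sector, at a temperature of
a TeV or more. The mechanism then has two steps. First, Higgs annihilation
produces $\chi\omega^*$ and $\chi^*\omega$ at slightly different rates. The
$\omega$ particles decay at once, and their products thermalize at a
temperature $T_h\ll T$. The $\chi$ particles cool by scattering on $\phi$, and
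$\chi\chi^*\to\phi\phi^*$ removes the symmetric population. Second, each
remaining $\chi$ decays to $SN_1$. This puts one unit of lepton number in the
visible sector. The opposite lepton number stays with the preons and ends up in
the composite neutrinos.

We work at leading order in the couplings and use
\begin{equation}
x=\frac{M_+}{T},\qquad M_\pm=M_\omega\pm M_\chi,\qquad
\Hub=\frac{T^2}{M_*},\qquad M_*=7.0\times10^{17}\,\GeV,
\end{equation}
where $\Hub$ is the expansion rate for $g_*=110$. Sphalerons stop at
$T\simeq132\,\GeV$~\cite{DRT}. Since $M_+=800\,\GeV$, we end the evolution at
$x=6$.

\subsection{The CP asymmetry}

The coupling $\eta$ rescatters $\chi^*\omega$ into $\chi\omega^*$. At squared
energy $\hat s$ the two-body phase space is $\beta/8\pi$, where
\begin{equation}
\beta^2=\left(1-\frac{M_+^2}{\hat s}\right)\left(1-\frac{M_-^2}{\hat s}\right).
\end{equation}
For each of the two Higgs components, the tree amplitude plus the absorptive
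part of the one-loop bubble is
\begin{equation}
{\cal M}_{\chi\omega^*}=-\lambda_p^*+\frac{i\beta}{16\pi}\eta^*\lambda_p,\qquad
{\cal M}_{\chi^*\omega}=-\lambda_p+\frac{i\beta}{16\pi}\eta\lambda_p^*.
\end{equation}
The dispersive part and elastic rescattering change both rates equally at this
order. Therefore
\begin{equation}\label{CP}
|{\cal M}_{\chi\omega^*}|^2-|{\cal M}_{\chi^*\omega}|^2
=\frac{\beta}{4\pi}|\lambda_p|^2|\eta|\sin\delta .
\end{equation}
The relative asymmetry, $\beta|\eta|\sin\delta/8\pi$, involves neither a portal
coupling nor a neutrino mass.

For massless Higgs bosons with Boltzmann statistics, the rate per unit volume
of each channel is
\begin{equation}\label{R}
R=\frac{T}{64\pi^4}\int_{M_+^2}^\infty d\hat s\,\sqrt{\hat s}\,
K_1\big(\sqrt{\hat s}/T\big)\,\frac{\beta|{\cal M}|^2}{4\pi}.
\end{equation}
The difference of the two rates is the source $J$ of $\chi$ number. We insert
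eq.~(\ref{CP}) and use $\int_x^\infty(u^2-x^2)K_1(u)\,du=2xK_1(x)$. This gives
\begin{equation}\label{J}
J=\frac{|\lambda_p|^2|\eta|\sin\delta}{256\pi^6}\,T^4\,xK_1(x)\,\vartheta(x),
\qquad\frac{15}{16}\leq\vartheta\leq1,
\end{equation}
where $\vartheta$ is the thermal average of $1-M_-^2/\hat s$. Higgs thermal
masses and Bose factors change $J$ by tens of percent for $x\geq3$. They cannot
change its sign, because eq.~(\ref{CP}) has the same sign at every $\hat s$.

If $T_h$ were equal to $T$, the inverse reactions would cancel $J$, as CPT and
unitarity require. Here they are negligible. There is also no conflict with the
result of Ref.~\cite{Hook} that the transfer of a conserved charge between two
thermal sectors cancels at leading order. Higgs annihilation transfers no
lepton number. It produces $\chi$ number, which $\eta$ violates inside the
hidden sector.

\subsection{The temperature of the preons}

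Let $P$ be the power per unit volume that flows into the hidden sector. In
Appendix~B we add up the three portals and find
\begin{equation}\label{P}
P\leq c\,T^5,\qquad c=3\times10^{-19}.
\end{equation}
Integrating $\dot\rho_h+4\Hub\rho_h=P$ with $dt=-M_*dT/T^3$ gives
$\rho_h\leq cM_*T^3$, whatever the reheating temperature.

We need the relation $\rho_h=(\pi^2/30)g_hT_h^4$ mainly near $T_h=20\,\GeV$.
This is well above $\Lambda$, so we take the preons to be deconfined. The free
value of $g_h$ exceeds $117$. We use $g_h=80$, to allow for interactions and
for the mass thresholds of the hidden sector. Then
\begin{equation}\label{Th}
T_h\leq20\,\GeV\left(\frac3x\right)^{3/4}.
\end{equation}
At $x=3$ the SM has $T=267\,\GeV$ and still produces $\omega$ efficiently, while
$M_\omega/T_h\geq25$.

The form of the coupling $g$ is essential here. Suppose that $\chi$ decayed at
the same rate through $\chi^\dagger SS$. The inverse decay would then have two
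visible particles in the initial state, and it would heat the preons far above
eq.~(\ref{Th}). The inverse of $\chi\to SN_1$ needs an $N_1$ from the cold bath.

\subsection{Washout}

The main washout process is $\chi\omega^*\to\chi^*\omega$ on a thermal
$\omega^*$. Its amplitude is $|\eta|$, and it changes $\chi$ number by two. For
a $\chi$ of energy $E$, the asymmetry is damped at the rate
\begin{equation}\label{W}
W_\omega=2\int\frac{d^3k}{(2\pi)^32k^0}\,e^{-k^0/T_h}\,
\frac{|\eta|^2\beta}{16\pi E}
\leq\frac{|\eta|^2M_\omega T_h}{32\pi^3M_\chi}\,K_1\!\left(\frac{M_\omega}{T_h}\right).
\end{equation}
We used only $\beta\leq1$ and $E\geq M_\chi$, so the bound holds for any $\chi$
spectrum. With $K_1(25)=3.5\times10^{-12}$ it gives
$W_\omega\leq1.2\times10^{-13}\,\GeV$ at $x=3$, where
$\Hub=1.0\times10^{-13}\,\GeV$.

The function $\sqrt z\,e^zK_1(z)$ decreases with $z$. Setting $u=x/3$ and using
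eq.~(\ref{Th}), we get
\begin{equation}
\int_{x>3}W_\omega\,dt\leq1.2\int_1^\infty du\,u^{-1/8}\,e^{-25(u^{3/4}-1)}
\simeq0.065 .
\end{equation}
The other washout processes are estimated in Appendix~C and add about $0.03$.
For the total rate $W$ we thus have
\begin{equation}\label{w}
w\equiv\int_{3<x<6}W\,dt\lesssim0.1 .
\end{equation}

\subsection{The baryon asymmetry}

Let $Y_\chi=(n_\chi-n_{\chi^*})/s$, and let $Y_L$ be the visible $L-B$ per unit
entropy, including $S$. They obey
\begin{equation}\label{BE}
\dot Y_\chi=\frac Js-(\Gamma+W)Y_\chi,\qquad\dot Y_L=\Gamma\,Y_\chi .
\end{equation}
Here $\Gamma$ is the thermal average of the width
\begin{equation}
\Gamma_\chi=\frac{g^2(M_\chi^2-M_S^2-M_1^2)\,p}{8\pi M_\chi^2}
=1.2\times10^{-13}\,\GeV,
\end{equation}
where $p=105\,\GeV$ is the decay momentum. At early times the hidden bath is hot
enough to modify $J$. However, $W\gg\Hub,\Gamma$ during that period, so nothing
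produced in it survives or reaches the leptons. Washout stops only at
$T_h\simeq20\,\GeV$, when the occupation numbers of $\chi$ and $\omega$ are
negligible.

The time is $t=t_sx^2/36$, with $t_s=2.0\times10^{13}\,\GeV^{-1}$. Time dilation
lowers $\Gamma$ by at most $10\%$ for $x\geq3$, so $\Gamma t_s>2$. From
eq.~(\ref{J}),
\begin{equation}
\frac Js\,dt=Y_0\sin\delta\;\vartheta\,xK_1(x)\,dx,\qquad
Y_0=\frac{45\,|\lambda_p|^2|\eta|M_*}{512\pi^8g_*M_+}=1.66\times10^{-8}.
\end{equation}
Since the source has a fixed sign, we can bound the solution of eq.~(\ref{BE})
from both sides. For a lower bound we discard everything produced before $x=3$.
A $\chi$ produced later escapes washout with probability at least $e^{-w}$. It
decays before $x=6$ with probability at least $1-e^{-2(1-x^2/36)}$. For an upper
bound we keep the whole source and use $\int_0^\infty xK_1\,dx=\pi/2$. Thus
\begin{equation}\label{YL}
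\frac{15}{16}\,e^{-w}I\;\leq\;\frac{Y_L}{Y_0\sin\delta}\;\leq\;\frac\pi2,\qquad
I=\int_3^6dx\,xK_1(x)\left[1-e^{-2(1-x^2/36)}\right].
\end{equation}
At $x=3,\,3.5,\dots,6$ the integrand is $0.094$, $0.057$, $0.034$, $0.019$,
$0.009$, $0.003$ and $0$. Simpson's rule gives $I=0.083$.

It remains to convert $Y_L$ into baryon number. The couplings $y^S_\alpha$ keep
$S$ in chemical equilibrium and give the three lepton doublets a common
chemical potential $\mu$. In units of $T^2/6$, the SM equilibrium conditions
give $B=-4\mu$ and $L_{\rm SM}=51\mu/7$, and they fix
$\mu_H=4\mu/7$~\cite{HT}. The relativistic Dirac fermion $S$ adds
$2(\mu+\mu_H)=22\mu/7$ to the lepton number. Hence
\begin{equation}\label{conv}
Y_B=-\frac{28}{101}\,Y_L,
\end{equation}
up to corrections of a few percent from $M_S$ and the Higgs vev.

Combining eqs.~(\ref{w}), (\ref{YL}) and (\ref{conv}), we arrive at our main
result. For the parameters in eq.~(\ref{bench}) and $\sin\delta<0$,
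\begin{equation}\label{result}
3\times10^{-10}\,|\sin\delta|\;\lesssim\;Y_B\;\lesssim\;7\times10^{-9}\,|\sin\delta| .
\end{equation}
The observed value, $Y_B=8.7\times10^{-11}$~\cite{Planck}, is therefore
obtained for some phase with $0.01\lesssim|\sin\delta|\lesssim0.3$. At maximal
phase the lower bound exceeds the observed value by more than a factor of
three. This margin covers the thermal and loop corrections that we neglected.

\subsection{Dark radiation and relics}

The heating of the hidden sector becomes Boltzmann suppressed below
$T\simeq M_1/6=25\,\GeV$. Using eq.~(\ref{P}) down to that temperature
overestimates it, because the largest term in $c$ turns off much earlier. This
gives $\rho_h/\rho\lesssim2\times10^{-4}$. The two sectors have similar numbers
of degrees of freedom while the heat is delivered, so
$(s_h/s)^{4/3}\simeq\rho_h/\rho$. Equation~(\ref{Neff}) then gives
\begin{equation}
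\Neff\lesssim2\times10^{-3},
\end{equation}
a factor of fifty below eq.~(\ref{Nbound}). This assumes that confinement is
roughly adiabatic, but the bound (\ref{Nbound}) would still hold if it raised
$s_h$ tenfold. All of the heavy fields decay long before nucleosynthesis. The
longest lived is $\chi$, with a lifetime of $5\times10^{-12}$~s.

\section{DISCUSSION AND CONCLUSIONS}

We found that a UV completion of composite Dirac neutrinos has to break the
preon flavor symmetry and, in a standard cosmology, keep the preons cold. We
built a completion with both properties. The cold preon sector also removes the
usual obstacle to low scale LG. A coupling of order one can supply the CP
asymmetry, because the washout that it causes is suppressed by
$e^{-M_\omega/T_h}$, while production is suppressed only by $e^{-M_+/T}$. The
result is non-resonant Dirac LG with every new mass at or below $500\,\GeV$,
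compared with $10\,\TeV$ in Ref.~\cite{GT}.

The result rests on three assumptions: the SU(6) theory has massless baryons,
it is deconfined at a few times $\Lambda$, and the hidden sector starts out
essentially empty. The calculation is at leading order, and the subleading rates
are estimates. It shows that a suitable phase exists, but fixes its value only
within the range given above.

The low scale has a cost. Compositeness suppresses the neutrino Yukawa coupling
by $\Lambda^3/(M_2M_\phi^2)=3\times10^{-4}$, and a small portal supplies the
remaining $10^{-9}$. The corresponding factors in the GT example were $10^{-6}$
and $10^{-7}$. As in that work, the scalar masses are not protected.

The model predicts no neutrinoless double beta decay, one neutrino of negligible
mass, and no observable $\Neff$. Its accessible particle is $S$, a Dirac heavy
neutral lepton lighter than $\chi$. In our example it can be produced in $Z$
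decays.

\appendix

\section{Matching to the low energy theory}

Integrating out $\phi$ at tree level gives
\begin{equation}
{\cal L}\supset\frac{\kappa_f\lambda_{gk}}{M_\phi^2}
(A^{ab}\psi_{fa})(\psi_{gb}N_k)+{\rm h.c.}
=\frac{\kappa_f\lambda_{gk}}{M_\phi^2}\,{\cal O}_{fg}N_k+{\rm h.c.}
\end{equation}
An SU(2)$_\psi$ rotation sets $\kappa_2=0$. The canonically normalized baryons
are $b_1=B_{11}$, $b_2=\sqrt2B_{12}$ and $b_3=B_{22}$. By eq.~(\ref{B}), the
operator becomes $\mu_{ik}b_iN_k$, with
\begin{equation}
\mu_{1k}=\frac{\kappa_1\lambda_{1k}\Lambda^3}{M_\phi^2},\qquad
\mu_{2k}=\frac{\kappa_1\lambda_{2k}\Lambda^3}{\sqrt2M_\phi^2},\qquad\mu_{3k}=0 .
\end{equation}
The equation of motion of $N^c_k$ gives $N_k=-vy_{\alpha k}\nu_\alpha/M_k$. The
Dirac mass matrix is thus
\begin{equation}
m_{\alpha i}=v\sum_k\frac{y_{\alpha k}\,\mu_{ik}}{M_k}.
\end{equation}
For invertible $\lambda$, the choice of $y$ gives any two masses and any mixing
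matrix, with either mass ordering. Equation~(\ref{bench}) gives
eq.~(\ref{masses}). Running of the operator is absorbed in $\Lambda$.
Corrections of relative order $\Lambda^2/M_\phi^2\simeq0.01$ shift the fitted
values of $\Lambda$ and $\lambda_{21}$. Lepton number forbids Majorana masses to
all orders.

\section{Energy transfer to the hidden sector}

We write $d\Pi=d^3p/[(2\pi)^32E]$ and treat the three portals in turn.

For $\lambda_p$ we ignore the threshold, set $\beta=1$ and keep the Bose
distributions $f$. There are two final states and two Higgs components. Using
$\int d\Pi\,f=T^2/24$ and $\int d\Pi\,Ef=\zeta(3)T^3/2\pi^2$,
\begin{equation}
P_p\leq\frac{4|\lambda_p|^2}{8\pi}\int d\Pi_1d\Pi_2\,(E_1+E_2)f_1f_2
=\frac{\zeta(3)|\lambda_p|^2}{48\pi^3}T^5=1.8\times10^{-19}\,T^5 .
\end{equation}

For $y$, the partial width of $N_k$ into $LH$ is $|y_k|^2M_k/16\pi$. Inverse
decays deliver the power $|y_k|^2T^5z^4K_2(z)/8\pi^3$, where $z=M_k/T$. Since
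$z^4K_2(z)<5$, this is at most $0.020|y_k|^2T^5$. In the relativistic regime,
gauge and top quark scatterings contribute a few times
$10^{-3}|y_k|^2T^5$~\cite{BB}. We take
\begin{equation}
P_y\lesssim0.025\sum_k|y_k|^2\,T^5=5\times10^{-20}\,T^5 .
\end{equation}

For $g$, reactions with only visible particles in the initial state are of order
$g^4$ or $g^2(y^S)^2$ and are negligible. The inverse decay $SN_1\to\chi$ has
$\sum|{\cal M}|^2=g^2(M_\chi^2-M_S^2-M_1^2)$. The angular average of
$\delta(\hat s-M_\chi^2)$ is at most $1/(4p_Sp_1)$. Including the conjugate
process,
\begin{equation}
P_g\leq\frac{\sum|{\cal M}|^2}{16\pi^3}\int dE_S\,E_Sf_S\int dE_1f_1
\leq\frac{\sum|{\cal M}|^2}{192\pi}\,T^2T_h\,e^{-M_1/T_h}.
\end{equation}
Along the curve (\ref{Th}), $P_g/T^5$ is largest at $T_h=M_1/3$, where it equals
$1.5\times10^{-20}$.

An $S$ can also scatter on a $\psi$ or a $\phi$ by exchanging $N_1$. Counting six
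colors, two targets and the conjugate processes, the summed squared amplitude is
about $24g^2\lambda_{21}^2\ell$. Here $\ell\simeq\max[1,\ln(8TT_h/M_1^2)]$ comes
from the angular integral. Ignoring thresholds,
\begin{equation}
P_g'\simeq\frac{24g^2\lambda_{21}^2\ell}{64\pi^5}\,T^3T_h^2\lesssim10^{-20}\,T^5
\end{equation}
along the same curve.

The sum is $2.6\times10^{-19}\,T^5$, which is below eq.~(\ref{P}). The use of
eq.~(\ref{Th}) in the last two terms is not circular. Both terms increase with
$T_h$, so eq.~(\ref{P}) holds as long as $T_h$ lies below that curve. But
eq.~(\ref{P}) keeps $T_h$ strictly below the curve, so a solution that starts
there never reaches it.

\section{Subleading washout processes}

We evaluate each rate at $x=3$ and compare it with $\Hub=10^{-13}\,\GeV$. At tree
level, detailed balance allows us to write eq.~(\ref{R}) as
\begin{equation}\label{Rfac}
R=\frac{|\lambda_p|^2}{4\pi}\int d\Pi_\chi\,d\Pi_\omega\,e^{-(E_\chi+E_\omega)/T}
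=1.0\times10^{-11}\,\GeV^4 .
\end{equation}
For the observed asymmetry, $n_\chi\lesssim0.5\,\GeV^3$ at this time.

{\it Newly produced $\omega$.} The width of $\omega\to N_1N_1$ is
$\Gamma_\omega=8\times10^{-3}\,\GeV$. Using the steady-state population in place
of the thermal one in eq.~(\ref{W}) gives
\begin{equation}
W\leq\frac{|\eta|^2R}{16\pi M_\chi M_\omega\Gamma_\omega}\simeq2\times10^{-3}\,\Hub .
\end{equation}

{\it Thermal $\chi\chi\to\omega\omega$.} Detailed balance gives
\begin{equation}
W\lesssim n_\chi\frac{|\eta|^2}{64\pi M_\omega^2}
\left(\frac{M_\omega}{M_\chi}\right)^3e^{-2M_-/T_h}\lesssim10^{-3}\,\Hub .
\end{equation}

{\it Newly produced $\chi$.} A fast $\chi$ can make $\omega\omega$ on a $\chi$ at
rest if $E>E_0=2M_\omega^2/M_\chi-M_\chi\simeq1.4\,\TeV$. By eq.~(\ref{Rfac}), a
fraction $F\simeq0.07$ is produced above this energy. These particles scatter on
$\phi$ at the rate
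\begin{equation}
\Gamma_{\rm el}\simeq\frac{12\,\lambda_\phi^2\,\beta_{\rm el}\,M_\phi T_h}{64\pi^3E}\,
K_1\!\left(\frac{M_\phi}{T_h}\right),
\end{equation}
with a phase space factor $\beta_{\rm el}\simeq0.6$. They lose about a third of
their energy in each collision. The heat from Higgs annihilation alone gives
$T_h\gtrsim10\,\GeV$, so the cooling rate is
$\Gamma_c\gtrsim2\times10^{-6}\,\GeV$. Hence
\begin{equation}
W\lesssim\frac{2RF}{\Gamma_c}\,\frac{|\eta|^2}{64\pi E_0M_\chi}\simeq0.08\,\Hub .
\end{equation}
The same estimate gives $0.03\,\Hub$ at $x=4$ and $0.01\,\Hub$ at $x=5$, so this
process adds about $0.02$ to $w$. The cooling rate exceeds $\Gamma_\chi$ by more
than four orders of magnitude up to $x=6$. This justifies the use of a thermal
average for $\Gamma$ in eq.~(\ref{BE}).

{\it Virtual $\omega$.} Replacing both $\omega$ particles in
$\chi\omega^*\to\chi^*\omega$ by $N_1$ pairs lowers the threshold to $2M_1$, at
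the price of a factor $(\Gamma_\omega/\pi M_\omega)^2$. Relative to
eq.~(\ref{W}), the rate is of order
$(\Gamma_\omega/\pi M_\omega)^2e^{(M_\omega-2M_1)/T_h}\sim10^{-6}$ at
$T_h=20\,\GeV$. Taking the $N_1$ off shell as well costs more than it gains.

{\it Portal processes.} For $\chi H\to\omega H$ we have
$W\leq|\lambda_p|^2T^2/(96\pi M_\chi)\simeq2\times10^{-3}\,\Hub$. The couplings
$y$ drain the visible asymmetry at a rate of order
$0.02\sum_k|y_k|^2T\sim10^{-4}\,\Hub$. The inverse decay $SN_1\to\chi$ is CP
symmetric except through the chemical potentials of the two baths, and it changes
eq.~(\ref{BE}) by less than a percent. Finally, the $\chi$--$\omega$ mixing angle
induced by $\lambda_p$ is of order $10^{-9}$ and has no effect.

\end{document}
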